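\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SpM}{\operatorname{SpM}}
\newcommand{\wb}{\overline{w_0}}

\title[The difference Cherednik-Matsuo correspondence]
{A short proof of the Cherednik-Matsuo correspondence for quantum affine
Knizhnik-Zamolodchikov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The difference Cherednik-Matsuo correspondence sends solutions of the quantum
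affine Knizhnik-Zamolodchikov equations to common eigenfunctions of the
Cherednik-Macdonald operators. Stokman gave conditions for its injectivity and
bijectivity, for parabolically induced modules, arbitrary classes of functions
and arbitrary parameters. We give a short proof of his theorem in the same
generality. Both solution spaces are values of one left exact functor, and the
correspondence comes from a single map between finite dimensional affine Hecke
algebra modules. The method also recovers the correspondence with
eigenfunctions of the Cherednik-Dunkl operators, and for principal series
modules it gives the sharp condition for bijectivity.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem \cite[Thm.~5.16]{S1} of
Stokman's paper on quantum affine Knizhnik-Zamolodchikov (KZ) equations.

The equations were introduced by Cherednik \cite{CQKZ}. They are $q$-difference
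equations for functions on a complex torus with values in a module $M$ over the
affine Hecke algebra. For principal series modules, Cherednik
\cite{CIMRN,CInd} found that a weighted sum of the coordinates of a solution is
an eigenfunction of the Cherednik-Macdonald operators; see also Kato \cite{KR}.
The differential prototype of this correspondence goes back to Matsuo
\cite{Mat} and Cherednik \cite{CInt}, and was treated algebraically by Opdam
\cite{O} and by Cherednik and Ma \cite{CM}. Stokman extended the difference
correspondence to modules induced from a character of a parabolic subalgebra,
to any class of functions, and to all parameters, roots of unity included. He
proved injectivity and bijectivity under explicit conditions on the character.
This is Theorem \ref{main} below. The later accounts known to us, such as
\cite{S3,S2}, rely on \cite{S1} for the bijectivity.

The proof in \cite{S1} has four stages. The Weyl group invariant solutions are
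first matched with eigenfunctions of the Cherednik-Dunkl operators, by a
separate analysis for each type of generator of the extended affine Weyl group.
Symmetrization of these eigenfunctions is then shown to be injective, using an
expansion of the spherical vector in intertwiners. Surjectivity is derived from
the Pittie-Steinberg theorem. Finally the invariance is removed by passing to
functions on the Weyl group (spinors).

We need none of these stages, because we compare the two systems of equations
before solving them. Let $\B$ be the algebra of $q$-difference reflection
operators, $\D\subset\B$ the algebra of $q$-difference operators, and $L$ a
$\B$-module, which plays the role of the class of functions. Cherednik's basic
representation maps an affine Hecke algebra $H'$ to $\B$, so we have a left
exact functor
\[
X\mapsto \Hom_{\D}(\B\otimes_{H'}X,L)
\]
on $H'$-modules. On the dual module $M^*$ it gives the solutions of the quantum
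affine KZ equations (Proposition \ref{KZ}). On the universal (anti)spherical
module $N$ with the same central character it gives the eigenfunctions of the
Cherednik-Macdonald operators (Proposition \ref{Mac}). The correspondence is
induced by a map $N\to M^*$, and this map is onto, or bijective, by
interpolation on a finite subset of the torus (Proposition \ref{cyclic}). These
three propositions prove the theorem. Apart from textbook facts on reflection
groups we quote only Bernstein's presentation and the existence of the basic
representation, and both are already needed to state the theorem.

Two complements are not used in this proof. Theorem \ref{Dunkl} is the other
correspondence of \cite{S1}, which in type A is due to Kasatani and Takeyama
\cite{KT}; here it follows from Frobenius reciprocity. Proposition \ref{sharp}
treats singular spectral parameters, and confirms the expectation in
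\cite[Rem.~5.18]{S1} that the conditions for bijectivity can be weakened.

Several ideas below have earlier sources. Cherednik \cite{CInd} constructs the
quantum KZ equations from induced modules, and localizing an induced module is
also the starting point of the KZ functor \cite{GGOR}. The part of Proposition
\ref{KZ} that concerns Weyl group invariant solutions is essentially
\cite[Prop.~3.10]{S1}. Spherical modules govern the differential correspondence
as well (see \cite{CInt}, \cite[Chpt.~1]{C} and \cite[\S 3]{O}). For principal
series modules, Proposition \ref{cyclic} is a case of Kato's \cite{K} criterion
for the spherical vector to be cyclic, and its proof uses Matsumoto's \cite{Ma}
intertwiners. Our contribution is to identify both solution spaces with values
of the functor above, without any invariance assumption, and to deduce the full
theorem directly from this.

\smallskip
\noindent{\bf Conventions}\\
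We fix one of the two signs in $\pm$ throughout; $+$ gives the symmetric theory
and $-$ the antisymmetric one. Modules are left modules, and unadorned tensor
products are over $\C$. The normalizations are those of \cite{S1}, with most
parameters dropped from the notation.

\section{Induced modules of the affine Hecke algebra}

\subsection{Weyl group orbits in the torus}
Let $R_0$ be a reduced, irreducible, crystallographic root system spanning a
Euclidean space $V_0$, with long roots of squared length $2$. We write
$\alpha_1,\dots,\alpha_n$ for the simple roots, $R_0^\pm$ for the positive and
negative roots, $\varphi$ for the highest root, $W_0$ for the Weyl group, $Q$
for the root lattice and $P^\vee$ for the coweight lattice. Put
$R_0(w)=R_0^+\cap w^{-1}R_0^-$ for $w\in W_0$.

Fix $I\subseteq\{1,\dots,n\}$. Let $W_{0,I}=\langle s_i\mid i\in I\rangle$, and
let $R_0^{I,+}$ be the set of positive roots in the span of the $\alpha_i$
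($i\in I$). The minimal length representatives of $W_0/W_{0,I}$ form the set
\[
W_0^I=\{w\in W_0\mid R_0(w)\subseteq R_0^+\setminus R_0^{I,+}\}.
\]

Let $T=\Hom_\Z(P^\vee,\C^\times)$, with $W_0$-action
$(wt)^\lambda=t^{w^{-1}\lambda}$. Its algebra $\C[T]$ of regular functions has
the basis $e^\lambda\colon t\mapsto t^\lambda$ ($\lambda\in P^\vee$). We
include proofs of two standard facts about orbits; the first is due to Steinberg
\cite{St}.

\begin{lem}\label{orbit}
Let $\gamma\in T$.\\
{\bf (i)} If $w\in W_0$ fixes $\gamma$, then $w$ is a product of reflections
$s_\alpha$ with $\gamma^{\alpha^\vee}=1$.\\
{\bf (ii)} Suppose $\gamma$ has trivial stabilizer. Then every $f\in\C[T]$
vanishing on $W_0\gamma$ lies in the ideal $\mathfrak m\subset\C[T]$ generated
by the $p-p(\gamma)$, $p\in\C[T]^{W_0}$.
\end{lem}
\begin{proof}
{\bf (i)} Write
$\gamma^\lambda=\exp(2\pi\sqrt{-1}\langle\lambda,x\rangle+\langle\lambda,y\rangle)$
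with $x,y\in V_0$. Then $wy=y$ and $x-wx\in Q$. So $v\mapsto wv+x-wx$ is an
element of the affine reflection group $W_0\ltimes Q$ that fixes $x$ and $x+y$.
It is therefore a product of reflections in hyperplanes
$\langle\alpha^\vee,\cdot\rangle=r$ ($\alpha\in R_0$, $r\in\Z$) containing both
points \cite[Ch.~V, \S 3.3, Prop.~2]{B}. For such a hyperplane
$\gamma^{\alpha^\vee}=1$. Now take linear parts.

{\bf (ii)} Choose $g\in\C[T]$ separating the points of $W_0\gamma$. The
polynomial
\[
P(z)=\sum_{u\in W_0}u(f)\prod_{w\ne u}(z-w(g))
\]
has $W_0$-invariant coefficients that vanish at $\gamma$. Hence
$P(g)=f\prod_{w\neq e}(g-w(g))$ lies in $\mathfrak m$, and so does its multiple
$f\delta$, where $\delta=\prod_{u\ne w}(u(g)-w(g))$ is the product over all
ordered pairs. Since $\delta$ is invariant, it is congruent modulo
$\mathfrak m$ to the nonzero constant $\delta(\gamma)$.
\end{proof}

\subsection{The affine Hecke algebra}
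Consider the affine root system
\[
R=\{2(rc+\alpha)/\langle\alpha,\alpha\rangle\mid r\in\Z,\ \alpha\in R_0\}
\subset\mathbb{R}c\oplus V_0,
\]
with simple roots $a_0=c-\varphi^\vee$ and $a_i=\alpha_i^\vee$
($1\le i\le n$). The extended affine Weyl group $W=W_0\ltimes\tau(P^\vee)$ acts
on it, with $\tau(\lambda)(rc+v)=(r-\langle\lambda,v\rangle)c+v$. The group $W$
is generated by the simple reflections $s_0,\dots,s_n$ and the subgroup
$\Omega$ of elements of length $l(\omega)=0$, which permutes the $a_j$.

Fix a $W$-invariant function $k\colon R\to\C^\times$ and put $k_j=k_{a_j}$. The
extended affine Hecke algebra $H=H(k)$ has a basis $\{T_w\}_{w\in W}$. Writing
$T_j=T_{s_j}$, its defining relations are
\[
T_uT_w=T_{uw}\quad\text{if } l(uw)=l(u)+l(w),\qquad
(T_j-k_j)(T_j+k_j^{-1})=0.
\]
Let $H_0$ be the subalgebra generated by $T_1,\dots,T_n$. Bernstein's
presentation (see \cite{L} and \cite[\S 4.2]{M}) says the following. There is an
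algebra embedding $f\mapsto f(Y)$ of $\C[T]$ in $H$ that sends $e^\lambda$ to
$Y^\lambda=T_{\tau(\lambda)}$ for dominant $\lambda$. Multiplication identifies
both $\C[T]\otimes H_0$ and $H_0\otimes\C[T]$ with $H$. For $1\le i\le n$,
\begin{equation}\label{cross}
f(Y)T_i=T_i\,(s_if)(Y)+(k_i-k_i^{-1})\,(\partial_if)(Y),\qquad
\partial_if=\frac{f-s_if}{1-e^{-\alpha_i^\vee}}\in\C[T].
\end{equation}
In particular $f(Y)$ is central if $f\in\C[T]^{W_0}$. We say that a vector $m$
in an $H$-module has weight $\mu\in T$ if $f(Y)m=f(\mu)m$ for all $f\in\C[T]$.

We use the same notation in $H'=H(k^{-1})$. The defining relations show that
$J(T_w)=T_w^{-1}$ defines an anti-isomorphism $J\colon H'\to H$, and
$J(Y^\lambda)=Y^{-\lambda}$. The dual $M^*$ of an $H$-module $M$ is thus an
$H'$-module, with $hx=x\circ J(h)$.

\subsection{The (anti)spherical functional}
Put
\[
\kappa_\alpha=\pm k_{\alpha^\vee}^{\pm1}\quad(\alpha\in R_0),\qquad
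\kappa_i=\kappa_{\alpha_i},
\]
so that $\kappa_i-\kappa_i^{-1}=k_i-k_i^{-1}$. Let $\epsilon$ be the character
of $H_0$ with $\epsilon(T_i)=\kappa_i$. Define
\begin{align*}
T_I^{k^{\pm1}}&=\{\gamma\in T\mid\gamma^{\alpha_i^\vee}=\kappa_i^2
\text{ for all } i\in I\},\\
T_{I,reg}^{k^{\pm1}}&=\{\gamma\in T_I^{k^{\pm1}}\mid
\kappa_\alpha^2\neq\gamma^{\alpha^\vee}\neq1
\text{ for all }\alpha\in R_0^+\setminus R_0^{I,+}\}.
\end{align*}
Let $H_I\subseteq H$ be the subalgebra generated by the $f(Y)$ and the $T_i$
($i\in I$). For $\gamma\in T_I^{k^{\pm1}}$ it has the character
$f(Y)\mapsto f(\gamma)$, $T_i\mapsto\kappa_i$. Indeed, \eqref{cross} is
respected because
$(f-s_if)(\gamma)=(1-\kappa_i^{-2})(\partial_if)(\gamma)$ for $i\in I$. We write
$M^I(\gamma)$ for the induced $H$-module. It has the basis $v_w=T_w\otimes1$
($w\in W_0^I$). The principal series modules are the $M^\emptyset(\gamma)$.

Define $\eta\in M^I(\gamma)^*$ by $\eta(v_w)=\epsilon(T_w)$. Then
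$\eta(hv_e)=\epsilon(h)$ for all $h\in H_0$, so
$\eta\circ T_i=\kappa_i\eta$ for $1\le i\le n$. Moreover, for
$f\in\C[T]^{W_0}$ the central element $f(Y)$ acts on $M^I(\gamma)$ as
$f(\gamma)$.

Let $N(\gamma)$ be the $H'$-module with one generator $\mathbf 1$ and the
defining relations
\begin{equation}\label{N}
T_i\mathbf 1=\kappa_i^{-1}\mathbf 1\quad(1\le i\le n),\qquad
f(Y)\mathbf 1=f(\gamma^{-1})\mathbf 1\quad(f\in\C[T]^{W_0}).
\end{equation}
We have just seen that $\eta$ satisfies these relations. So there is an
$H'$-linear map
\[
\theta\colon N(\gamma)\to M^I(\gamma)^*,\qquad \theta(\mathbf 1)=\eta.
\]

\begin{prop}\label{cyclic}
If $\gamma\in T_{I,reg}^{k^{\pm1}}$ then $\theta$ is surjective. If moreover
$I=\emptyset$ then $\theta$ is bijective.
\end{prop}
\begin{proof}
Suppose $m\in M^I(\gamma)$ has weight $\mu$, let $1\le i\le n$, and put
\begin{equation}\label{step}
m'=(1-\mu^{\alpha_i^\vee})T_im+(k_i-k_i^{-1})\mu^{\alpha_i^\vee}m.
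\end{equation}
Then $m'$ has weight $s_i\mu$. This follows from \eqref{cross}, since
$(1-\mu^{\alpha_i^\vee})(\partial_if)(\mu)
=\mu^{\alpha_i^\vee}(f(s_i\mu)-f(\mu))$. Furthermore
$\eta(m')=(\kappa_i-\kappa_i^{-1}\mu^{\alpha_i^\vee})\eta(m)$. Start from
$v_e$ and repeat this step along a reduced expression of $w\in W_0^I$. We
obtain a vector $b_w$ of weight $w\gamma$ with
\begin{equation}\label{etab}
\eta(b_w)=\prod_{\alpha\in R_0(w)}
(\kappa_\alpha-\kappa_\alpha^{-1}\gamma^{\alpha^\vee}).
\end{equation}
This product is nonzero by the hypothesis on $\gamma$.

By Lemma \ref{orbit}{\bf (i)} the stabilizer of $\gamma$ lies in $W_{0,I}$, so
the weights $w\gamma$ ($w\in W_0^I$) are distinct. Hence the nonzero vectors
$b_w$ are linearly independent, and they form a basis of $M^I(\gamma)$. For
$f\in\C[T]$ we have
\[
\theta(f(Y)\mathbf 1)(b_w)=f(w\gamma^{-1})\,\eta(b_w).
\]
The values of $f$ at distinct points can be prescribed freely, so $\theta$ is
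onto.

Now let $I=\emptyset$. By Bernstein's presentation every element of
$N(\gamma)$ has the form $f(Y)\mathbf 1$. If $\theta$ kills it, then $f$
vanishes on $W_0\gamma^{-1}$. Lemma \ref{orbit}{\bf (ii)}, applied to
$\gamma^{-1}$, and \eqref{N} then give $f(Y)\mathbf 1=0$.
\end{proof}

\section{Difference reflection operators and quantum affine KZ equations}

\subsection{The induction functor}
Let $d>0$ be the integer with $d\langle P^\vee,P^\vee\rangle=\Z$, and fix any
$q^{1/d}\in\C^\times$. The $W_0$-action on $\C(T)$ extends to $W$ by
$\tau(\lambda)(e^\mu)=q^{-\langle\lambda,\mu\rangle}e^\mu$. Put
$e^{rc+\mu}=q^re^\mu$ and
\[
c_a=\frac{k_a^{-1}-k_ae^a}{1-e^a}\qquad(a\in R).
\]
Then $w(c_a)=c_{wa}$ and $c_a+c_{-a}=k_a+k_a^{-1}$. Replacing $k$ by $k^{-1}$
turns $c_a$ into $c_{-a}$.

Let $K\subset\C(T)$ be the algebra obtained from $\C[T]$ by inverting the
numerators and denominators of all the $c_a$. It is $W$-stable, and we form the
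smash products
\[
\B=K\#W\ \supset\ \D=K\#\tau(P^\vee).
\]
In \cite{S1} the algebra $\B$ is written $\C_{\sigma,\nabla}^{k,q}[T]\#_qW$.
Cherednik's basic representation (see \cite[Thm.~3.2.1]{C} and
\cite[\S 4.3]{M}) is the algebra map $\pi\colon H'\to\B$ with
\begin{equation}\label{pi}
\pi(T_j)=k_j^{-1}+c_{-a_j}(s_j-1)\quad(0\le j\le n),\qquad
\pi(T_\omega)=\omega\quad(\omega\in\Omega).
\end{equation}
It exists for all $k$ and $q^{1/d}$, since the relations to be checked are
identities of rational functions and remain true when the parameters are
specialized. For an $H'$-module $X$ we put $\Ind X=\B\otimes_{H'}X$.

\begin{lem}\label{free}
The natural map $K\otimes X\to\Ind X$ is an isomorphism of $K$-modules.
\end{lem}
\begin{proof}
The $c_a$ are units of $K$. Multiplying out a reduced expression therefore
gives $\pi(T_w)\in K^\times w+\sum_{l(u)<l(w)}Ku$. So the $\pi(T_w)$ ($w\in W$)
are a basis of $\B$ as a left $K$-module, that is, $\B=K\otimes H'$ as a
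$(K,H')$-bimodule.
\end{proof}

\subsection{The quantum affine KZ equations}
From now on $L$ is an arbitrary $\B$-module. For a finite dimensional
$H$-module $M$ put $\Gamma_L(M)=L\otimes M$. Here $\B$ acts on the first factor
and $H$ on the second, and the two actions commute. Cherednik's action $\nabla$
of $W$ on $\Gamma_L(M)$ is given by
\begin{equation}\label{nabla}
\nabla(s_j)=c_{a_j}^{-1}(T_j-k_j+c_{a_j})s_j,\qquad
\nabla(\omega)=T_\omega\,\omega.
\end{equation}
The next proposition also proves that these formulas define an action.

\begin{defi}
The quantum affine KZ equations are the equations
$\nabla(\tau(\lambda))\psi=\psi$ ($\lambda\in P^\vee$) for
$\psi\in\Gamma_L(M)$. Their solution space is denoted by
$\Gamma_L(M)^{\tau(P^\vee)}$.
\end{defi}

Write $\langle\psi,x\rangle\in L$ for the contraction of $\psi\in L\otimes M$
with $x\in M^*$. By Lemma \ref{free} we may identify
\[
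\Gamma_L(M)=\Hom_K(\Ind M^*,L),\qquad \psi(1\otimes x)=\langle\psi,x\rangle.
\]
The group $W$ acts on the right hand side by conjugation,
$\psi\mapsto w\circ\psi\circ w^{-1}$.

\begin{prop}\label{KZ}
The conjugation action of $W$ is $\nabla$. Consequently
\[
\Gamma_L(M)^{\tau(P^\vee)}=\Hom_\D(\Ind M^*,L),\qquad
\Gamma_L(M)^W=\Hom_\B(\Ind M^*,L).
\]
\end{prop}
\begin{proof}
We have $\langle\psi,hx\rangle=\langle J(h)\psi,x\rangle$ for $h\in H'$. By
\eqref{pi}, $s_j=c_{-a_j}^{-1}(\pi(T_j)-k_j^{-1}+c_{-a_j})$ in $\B$. Hence
\[
s_j\psi(s_j\otimes x)
=\bigl\langle s_jc_{-a_j}^{-1}(T_j^{-1}-k_j^{-1}+c_{-a_j})\psi,\,x\bigr\rangle
=\langle\nabla(s_j)\psi,x\rangle,
\]
because $s_j(c_{-a_j})=c_{a_j}$ and $T_j^{-1}-k_j^{-1}=T_j-k_j$ in $H$.
Similarly
\[
\omega\psi(\omega^{-1}\otimes x)=\omega\langle\psi,T_{\omega^{-1}}x\rangle
=\langle\nabla(\omega)\psi,x\rangle.
\]
Finally, a $K$-linear map is $\D$-linear if and only if it commutes with
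$\tau(P^\vee)$, and $\B$-linear if and only if it commutes with $W$.
\end{proof}

\section{Eigenfunctions of the Cherednik-Dunkl operators}

This section is not needed for Theorem \ref{main}. Let $w_0$ and $w_I$ be the
longest elements of $W_0$ and $W_{0,I}$, and put $\wb=w_0w_I$. This is the
longest element of $W_0^I$, and for $w\in W_0^I$,
\begin{equation}\label{length}
l(\wb w^{-1})=l(w_0)-l(ww_I)=l(\wb)-l(w).
\end{equation}
It maps $\{\alpha_i\}_{i\in I}$ onto a set $\{\alpha_i\}_{i\in I^*}$ of simple
roots. Let $\{v_w^*\}$ be the basis dual to $\{v_w\}$. The next lemma is an
instance of the known principle that duals of parabolically induced modules are
again induced (compare \cite{OS}).

\begin{lem}\label{dual}
Let $\gamma\in T_I^{k^{\pm1}}$. The vector $v_{\wb}^*\in M^I(\gamma)^*$ has
weight $\wb\gamma^{-1}$ and satisfies $T_iv^*_{\wb}=\kappa_i^{-1}v^*_{\wb}$ for
$i\in I^*$. The module $M^I(\gamma)^*$ is induced from the resulting character
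of $H'_{I^*}$, and
\[
v_w^*=T_{w\wb^{-1}}v^*_{\wb}\qquad(w\in W_0^I).
\]
\end{lem}
\begin{proof}
By \eqref{cross}, $f(Y)v_w-f(w\gamma)v_w$ is a combination of the $v_u$ with
$l(u)<l(w)$. As $\wb$ has maximal length, $v^*_{\wb}$ has the stated weight.

Fix $1\le i\le n$ and $w\in W_0^I$. If $s_iw\notin W_0^I$, then
$w\alpha_j=\alpha_i$ for some $j\in I$. In that case $s_iw=ws_j$ is longer than
$w$, and $T_iv_w=\kappa_iv_w$. The other elements of $W_0^I$ fall into pairs
$u,s_iu$ with $l(u)<l(s_iu)$, and for such a pair
\[
T_i^{-1}v_{s_iu}=v_u,\qquad T_i^{-1}v_u=v_{s_iu}-(k_i-k_i^{-1})v_u.
\]
Transposing, we get
\[
T_iv_w^*=\kappa_i^{-1}v_w^*\ \text{ if } s_iw\notin W_0^I,\qquad
T_iv_w^*=v^*_{s_iw}\ \text{ if } l(s_iw)<l(w).
\]
The first rule applies to $w=\wb$ and $i\in I^*$. By \eqref{length}, applying
the second rule along a reduced expression of $w\wb^{-1}$ gives the formula for
$v_w^*$. So the induced module maps onto $M^I(\gamma)^*$. The dimensions agree
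because $W_{0,I^*}$ is conjugate to $W_{0,I}$.
\end{proof}

\begin{thm}[{\cite[Thm.~4.9]{S1}}]\label{Dunkl}
Let $\gamma\in T_I^{k^{\pm1}}$. The map
\[
\phi\mapsto\sum_{w\in W_0^I}\pi(T_{w\wb^{-1}})\phi\otimes v_w
\]
is a linear isomorphism from the space of $\phi\in L$ satisfying
\[
\pi(T_i)\phi=\kappa_i^{-1}\phi\quad(i\in I^*),\qquad
\pi(f(Y))\phi=f(\wb\gamma^{-1})\phi\quad(f\in\C[T])
\]
onto $\Gamma_L(M^I(\gamma))^W$.
\end{thm}
\begin{proof}
By Proposition \ref{KZ} and Frobenius reciprocity,
$\sum_w\psi_w\otimes v_w$ is $W$-invariant if and only if $v_w^*\mapsto\psi_w$
is an $H'$-linear map $M^I(\gamma)^*\to L$. By Lemma \ref{dual} and Frobenius
reciprocity again, such maps correspond bijectively to the vectors
$\phi=\psi_{\wb}$ with the stated properties, and
$\psi_w=\pi(T_{w\wb^{-1}})\phi$.
\end{proof}

\section{The Cherednik-Matsuo correspondence}

\subsection{Eigenfunctions of the Cherednik-Macdonald operators}
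Let $\rho^\vee$ be half the sum of the positive coroots. Define units $G^\pm$
of $K$ and elements $w_\pm\in\B$ ($w\in W_0$) by
\[
G^+=1,\qquad
G^-=e^{\rho^\vee}\prod_{\alpha\in R_0^+}
(k_{\alpha^\vee}^{-1}-k_{\alpha^\vee}e^{-\alpha^\vee}),\qquad
w_\pm=\frac{G^\pm}{w(G^\pm)}\,w.
\]
The map $w\mapsto w_\pm$ is conjugation by $G^\pm$, so it is multiplicative.
Since $s_i$ permutes $R_0^+\setminus\{\alpha_i\}$, we have
$G^-/s_i(G^-)=-c_{-a_i}/c_{a_i}$. Therefore \eqref{pi} gives
\begin{equation}\label{unit}
\pi(T_i)-\kappa_i^{-1}=\pm c_{\mp a_i}(s_{i,\pm}-1)\qquad(1\le i\le n).
\end{equation}
We have $\B=\bigoplus_{w\in W_0}\D w_\pm$. Let $\Res\colon\B\to\D$ be the left
$\D$-linear map that sends every $w_\pm$ to $1$.

\begin{defi}
For $f\in\C[T]^{W_0}$ put $D_f=\Res\pi(f(Y))$. For the sign $+$ these are the
Cherednik-Macdonald operators. For $\gamma\in T$ put
\[
\SpM_L(W_0\gamma)=\{\phi\in L\mid D_f\phi=f(\gamma)\phi
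\text{ for all } f\in\C[T]^{W_0}\}.
\]
\end{defi}

\begin{prop}\label{Mac}
For every $\gamma\in T$, evaluation at $1\otimes\mathbf 1$ is a linear
isomorphism
\[
\Hom_\D(\Ind N(\gamma),L)\overset{\sim}{\longrightarrow}\SpM_L(W_0\gamma^{-1}).
\]
\end{prop}
\begin{proof}
Put $z_f=\pi(f(Y))-f(\gamma^{-1})$ for $f\in\C[T]^{W_0}$. By \eqref{N},
\[
\Ind N(\gamma)=\B\Big/\Bigl(\mathcal J+\sum_f\B z_f\Bigr),\qquad
\mathcal J=\sum_{i=1}^n\B(\pi(T_i)-\kappa_i^{-1}).
\]
By \eqref{unit} the left ideal $\mathcal J$ is generated by the $s_{i,\pm}-1$,
hence also by the $w_\pm-1$ ($w\in W_0$). So $\mathcal J=\ker\Res$ and
$\B=\D\oplus\mathcal J$. Since $f(Y)$ is central in $H'$, we have
$\mathcal Jz_f\subseteq\mathcal J$. Thus
\[
\Res(\B z_f)=\Res(\D z_f)=\D\,(D_f-f(\gamma^{-1})).
\]
It follows that $\Res$ induces an isomorphism of $\D$-modules
\[
\Ind N(\gamma)\simeq\D\Big/\sum_f\D\,(D_f-f(\gamma^{-1})),
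\]
which sends $1\otimes\mathbf 1$ to the class of $1$.
\end{proof}

\subsection{The correspondence}
\begin{defi}
For $\gamma\in T_I^{k^{\pm1}}$ the Cherednik-Matsuo map is
\[
\xi\colon\Gamma_L(M^I(\gamma))\to L,\qquad
\xi\Bigl(\sum_{w\in W_0^I}\psi_w\otimes v_w\Bigr)
=\sum_{w\in W_0^I}\epsilon(T_w)\psi_w.
\]
\end{defi}

\begin{thm}[{\cite[Thm.~5.16]{S1}}]\label{main}
Let $k$ and $q^{1/d}$ be arbitrary, and let $L$ be any $\B$-module.\\
{\bf (a)} Let $\gamma\in T_I^{k^{\pm1}}$. Then
$\xi(\nabla(w)\psi)=w_\pm\xi(\psi)$ for $w\in W_0$, and $\xi$ restricts to a map
\begin{equation}\label{xi}
\xi\colon\Gamma_L(M^I(\gamma))^{\tau(P^\vee)}\to\SpM_L(W_0\gamma^{-1}).
\end{equation}
This map is injective if $\gamma\in T_{I,reg}^{k^{\pm1}}$.\\
{\bf (b)} If $I=\emptyset$ and $\gamma\in T_{\emptyset,reg}^{k^{\pm1}}$, then
\eqref{xi} is an isomorphism. In particular this holds, for both signs, if
$k_{\alpha^\vee}^2\ne\gamma^{\alpha^\vee}\ne1$ for all $\alpha\in R_0$.
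\end{thm}
\begin{proof}
Put $M=M^I(\gamma)$ and $x=1\otimes\eta\in\Ind M^*$. Viewing $\psi$ as a
$K$-linear map $\Ind M^*\to L$, we have $\xi(\psi)=\psi(x)$. By \eqref{unit},
$x$ is fixed by every $w_\pm$. Since $w_\pm\in K^\times w$ and $\psi$ is
$K$-linear, Proposition \ref{KZ} gives
\[
\xi(\nabla(w)\psi)=w\psi(w^{-1}x)=w_\pm\psi(w_\pm^{-1}x)=w_\pm\xi(\psi).
\]

The map $\Ind\theta$ sends $1\otimes\mathbf 1$ to $x$. By Propositions \ref{KZ}
and \ref{Mac}, the restriction of $\xi$ to the solution space is therefore the
composite
\[
\Gamma_L(M)^{\tau(P^\vee)}=\Hom_\D(\Ind M^*,L)
\xrightarrow{\ \circ\,\Ind\theta\ }\Hom_\D(\Ind N(\gamma),L)
\simeq\SpM_L(W_0\gamma^{-1}).
\]
The middle arrow is injective if $\theta$ is surjective, and bijective if
$\theta$ is bijective. Now apply Proposition \ref{cyclic}. For the last
assertion with the sign $-$, note that
$\gamma^{\alpha^\vee}\neq k_{\alpha^\vee}^{-2}$ is the given condition for the
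root $-\alpha$.
\end{proof}

\begin{rema}
The proofs of Theorems \ref{Dunkl} and \ref{main} also cover the
$\textup{GL}_m$ setting of \cite[\S 4.3]{S1}. Replace $P^\vee$ by $\Z^m$ and
$\rho^\vee$ by $(m-1,\dots,1,0)$. Lemma \ref{orbit}{\bf (i)} is then obvious.
\end{rema}

\subsection{Singular spectral parameters}
For principal series modules the condition $\gamma^{\alpha^\vee}\ne1$ can be
dropped, at the price of one further citation. By Steinberg \cite[\S 2]{StP},
$\C[T]$ has a basis $\{p_u\}_{u\in W_0}$ over $\C[T]^{W_0}$ such that, up to a
unit of $\C[T]$,
\begin{equation}\label{det}
\det\bigl(p_u(wt)\bigr)_{u,w\in W_0}
=\prod_{\alpha\in R_0^+}(1-t^{\alpha^\vee})^r,\qquad r=\#W_0/2.
\end{equation}
The determinant argument below follows Kato \cite{K}.

\begin{prop}\label{sharp}
Let $I=\emptyset$ and $\gamma\in T$. If
$\gamma^{\alpha^\vee}\ne\kappa_\alpha^2$ for all $\alpha\in R_0^+$, then
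\eqref{xi} is an isomorphism for every $L$. Otherwise it fails to be injective
for some $L$.
\end{prop}
\begin{proof}
The $\#W_0$ vectors $p_u(Y^{-1})\mathbf 1$ span $N(\gamma)$. So $\theta$ is
bijective if $F(\gamma)=\det\bigl(\eta(p_u(Y)v_w)\bigr)_{u,w}$ is nonzero, and
is not surjective otherwise. By \eqref{cross}, $F$ is a regular function of
$\gamma$.

The vectors $b_w$ and formula \eqref{etab} make sense for every $\gamma$. By
\eqref{step}, $b_w$ equals
$\prod_{\alpha\in R_0(w)}(1-\gamma^{\alpha^\vee})\,v_w$ plus a combination of
the $v_u$ with $l(u)<l(w)$. Each positive root lies in exactly $r$ of the sets
$R_0(w)$. Computing $\det\bigl(\eta(p_u(Y)b_w)\bigr)$ in two ways gives
\[
F(\gamma)\prod_{\alpha\in R_0^+}(1-\gamma^{\alpha^\vee})^r
=\det\bigl(p_u(w\gamma)\bigr)\prod_{\alpha\in R_0^+}
(\kappa_\alpha-\kappa_\alpha^{-1}\gamma^{\alpha^\vee})^r.
\]
By \eqref{det}, $F$ is a unit of $\C[T]$ times the last product.

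If $F(\gamma)\neq0$, the proof of Theorem \ref{main} shows that \eqref{xi} is
bijective. If $F(\gamma)=0$, take $L=\Ind(\operatorname{coker}\theta)$, which is
nonzero by Lemma \ref{free}. The projection
$\Ind M^\emptyset(\gamma)^*\to L$ is then a nonzero solution that $\xi$ sends
to zero.
\end{proof}

\end{document}
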